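\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Zol}{\.Zo\l\k{a}dek}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[The Center Variety in Degree 3]
{Riccati Components and the Maximal Codimension of the Center Variety in Degree 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two new components of codimension $7$ of the complex center variety in degree $3$. They are non-reduced, and on a dense open subset (in the classical topology) their members are neither Darboux integrable nor rationally reversible. So \Zol's list is incomplete in a range where experiments had suggested that it is complete. We also prove that every component has codimension at most $11$. This bound is sharp.
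\end{abstract}

\maketitle

\section{Introduction}

The center problem goes back to Poincar\'e \cite{Poincare}. It asks when a plane system
\[
 \dot x = Q(x,y), \qquad \dot y = -P(x,y),
\]
whose linear part is a rotation, has only closed orbits near the origin. Over $\CC$ we may choose coordinates with $P=y+\dots$ and $Q=x+\dots$. There is then a formal series $F=xy+\dots$ with
\begin{equation}\label{eFocal}
 QF_x-PF_y=\sum_{j\ge1}s_j\,(xy)^{j+1}.
\end{equation}
The {\sl focal values} $s_j$ are polynomials in the coefficients of $P$ and $Q$, and the origin is a {\sl center} if all of them vanish. For systems of degree at most $d$ their common zero set is the {\sl center variety}, and one would like to know its irreducible components.

In degree $2$ there are four components, and all are explained by Darboux's method of integration by algebraic curves \cite{Dulac}. In degree $3$, where the space of systems has dimension $14$, rational reversibility is a second source of centers. \Zol{} \cite{Zol94,Zol96} listed $52$ families of these two kinds. For the conjecture that integrability and reversibility account for all centers, and for its later variants, see \cite{CS,GL}.

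Point counts over finite fields by von Bothmer and Kr\"oker \cite{survey} predict many further components of codimension $9$, $10$ and $11$. Von Bothmer \cite{vB24} constructed five components of codimension $9$ from singular curve configurations, and later six new ones of codimension $11$ \cite{vB25}. All of them are Darboux integrable. Up to codimension $8$ the experiments suggested that nothing is missing from \Zol's list \cite[Section 1]{vB24}. Our first result shows that there are new components already in codimension $7$, and that they belong to neither of the two classes.

\begin{thm}\label{tSeven}
Let $R$ be the $7$-dimensional family of systems with
\begin{align*}
 P&=(1+p_{11}x)(y+p_{02}y^2)+x^2(p_{20}+p_{30}x+p_{21}y),\\
 Q&=x+q_{20}x^2+q_{30}x^3,
\end{align*}
and let $R'$ be the family obtained by exchanging $x$ and $y$ in $P\,dx+Q\,dy$.
\begin{enumerate}
\item $R$ and $R'$ are distinct irreducible components of codimension $7$ of the center variety in degree $3$.
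\item On a subset that is open and dense in the classical topology, their members are neither Liouvillian integrable nor algebraically reversible. In particular, neither component is contained in the closure of one of \Zol's families.
\item The scheme defined by the focal values is non-reduced at the generic points of $R$ and $R'$.
\end{enumerate}
\end{thm}

At the other end of the range, components of codimension $11$ are known \cite{Christopher,vB25}. The problem of finding one of codimension $12$ is mentioned in \cite{focal}. Our second result shows that there is none.

\begin{thm}\label{tEleven}
Every irreducible component of the center variety in degree $3$ has codimension at most $11$.
\end{thm}

In Section \ref{sRiccati} we show that the members of $R$ are Riccati equations with an apparent singularity at $x=0$. Their center comes from blowing up a regular point. Apparent singularities are classical, monodromy arguments for the integrability of saddles appear in \cite{CR}, and our centers are instances of the algebraic reducibility of Christopher and Schlomiuk \cite{CS}. What is new is that these centers fill a whole component.

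We prove this in Section \ref{sHolonomy}. In \cite{vB24} a family is shown to be a component by computing a tangent space. Part (3) of Theorem \ref{tSeven} rules out that method here, so we compute the holonomy of both separatrices on a transversal slice and find an obstruction of order three. The first order step uses Poincar\'e--Pontryagin integrals, as in \cite{Movasati}. No computer calculation is needed.

Sections \ref{sUnfold} and \ref{sDarboux} use first order unfoldings in the sense of Suwa \cite{Suwa}. One unfolding gives the extra tangent vector along $R$. Another one exists at every center of degree $3$ and leads to Theorem \ref{tEleven}. The link between trivial unfoldings and polynomial inverse integrating factors, and the approximation of closed rational forms by logarithmic ones, are known tools in foliation theory; compare \cite{CLP}.

As in \cite{vB24}, we work over $\CC$. The systems in Theorem \ref{tSeven}(2) are not real centers, see Remark \ref{rReal}. We do not decide whether every real cubic center is integrable or reversible, and we do not classify the components.

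\section{Preliminaries}\label{sPrelim}

We identify a system with the form $\omega=P\,dx+Q\,dy$. Let $\sV\cong\CC^{14}$ be the affine space of forms with
\[
 P=y+\sum_{2\le i+j\le3}p_{ij}x^iy^j,\qquad Q=x+\sum_{2\le i+j\le3}q_{ij}x^iy^j.
\]
For $1$-forms $\alpha,\beta$ define the function $[\alpha,\beta]$ by $\alpha\wedge\beta=[\alpha,\beta]\,dx\wedge dy$. The vector field of $\omega$ and its divergence are
\[
 Xf=[df,\omega]=Qf_x-Pf_y,\qquad \delta=Q_x-P_y .
\]
The linear part of $X$ multiplies $x^iy^j$ by $i-j$. So \eqref{eFocal} determines $F\in\CC[\sV][[x,y]]$ and $s_j\in\CC[\sV]$ uniquely, once we require that $F$ contains no monomial $(xy)^k$ with $k\ge2$. We write $I_\infty=(s_1,s_2,\dots)$, and $Z\subset\sV$ for its zero set.

We use the following classical facts \cite{MM}. A form $\omega\in\sV$ lies in $Z$ if and only if it has a holomorphic first integral with a non-degenerate critical point at the origin. The two branches of the critical level are the {\sl separatrices}. The holonomy of each separatrix along a small loop around the origin is then the identity.

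\begin{defn}
A curve $\{C=0\}$, with $C\in\CC[x,y]$, is an {\sl algebraic integral curve} of $\omega$ if $C$ divides $XC$. The form $\omega$ is {\sl Liouvillian integrable} if $d\omega=\beta\wedge\omega$ for a closed rational $1$-form $\beta$.
\end{defn}

By Singer \cite{Singer} this is equivalent to the existence of a Liouvillian first integral. It holds in particular if $\omega$ is Darboux integrable, that is, if it has an integrating factor or a first integral of the form $\prod C_i^{\alpha_i}$.

\begin{defn}
A center $\omega\in Z$ is {\sl algebraically reversible} if $\Phi^*\omega'\wedge\omega=0$, where $\Phi\colon(\CC^2,0)\to(\CC^2,0)$ is a holomorphic germ with algebraic components that has a fold at the origin, and $\omega'$ is a holomorphic form with $\omega'(0)\neq0$. It is {\sl rationally reversible} if $\Phi$ can be chosen rational and $\omega'$ polynomial.
\end{defn}

\begin{lem}\label{lFold}
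If one separatrix of an algebraically reversible center lies on an algebraic curve, then so does the other.
\end{lem}

\begin{proof}
Choose local coordinates in source and target with $\Phi(u,v)=(u^2,v)$. Let $F'$ be a first integral of $\omega'$ with $F'(0)=0$ and $dF'(0)\ne0$. Then
\[
 F'\circ\Phi=au^2+bv+cv^2+(\text{order}\ge3),\qquad (a,b)\neq(0,0),
\]
is a first integral of $\omega$. Its lowest order part is a multiple of a power of $xy$. Hence $b=0$ and $ac\ne0$. So $u\mapsto-u$ exchanges the separatrices, and they have the same image under the finite algebraic germ $\Phi$.
\end{proof}

\section{Riccati Equations with a Center}\label{sRiccati}

The family $R$ of Theorem \ref{tSeven} is the closed subvariety of $\sV$ given by
\[
 q_{11}=q_{02}=q_{21}=q_{12}=q_{03}=p_{03}=0,\qquad p_{12}=p_{11}p_{02}.
\]
It is isomorphic to $\CC^7$. For $\omega\in R$ we write $P=P_0(x)+P_1(x)y+P_2(x)y^2$.

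\begin{constr}\label{cRiccati}
Let $\omega\in R$ with $p_{02}\ne0$. Put $y_0=-1/p_{02}$ and substitute $y=y_0+xv$. Then $y+p_{02}y^2=-xv+p_{02}x^2v^2$, so
\[
 P=-xv+x^2\hat P(x,v),\qquad Q=x+x^2\hat Q(x),
\]
with polynomials $\hat P,\hat Q$ and $\deg_v\hat P\le2$. Therefore
\begin{equation}\label{eApparent}
 \omega=x^2\bigl((\hat P+v\hat Q)\,dx+(1+x\hat Q)\,dv\bigr).
\end{equation}
In the coordinate $u=1/v=x/(y-y_0)$ this reads $\omega=(y-y_0)^2\omega'$, where
\[
 \omega'=\bigl(u^2\hat P(x,1/u)+u\hat Q\bigr)dx-(1+x\hat Q)\,du .
\]
The form $\omega'$ is polynomial and does not vanish at $x=u=0$. So near that point it is a unit times an exact form. The map $(x,y)\mapsto(x,u)$ is holomorphic at the origin and fixes it. Hence $\omega$ is also a unit times an exact form near the origin, and $\omega\in Z$. Since $Z$ is closed, we obtain $R\subset Z$.
\end{constr}

\begin{example}
For $\dot x=x$, $\dot y=-y+y^2+x^3$ the substitution $y=1+xv$ gives $dv/dx=v^2+x$. This center is integrated by Airy functions.
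\end{example}

\begin{prop}\label{pNeither}
There is a subset $U\subset R$, open and dense in the classical topology, such that for every $\omega\in U$ the following holds:
\begin{enumerate}
\item every irreducible algebraic integral curve is a line $x=\mathrm{const}$,
\item the origin is the only center of $\omega$, and it is not algebraically reversible,
\item $\omega$ is not Liouvillian integrable.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $p_{02}\ne0$ and that $Q$ has three simple roots $0,x_1,x_2$. The monodromy of the Riccati equation $dy/dx=-P/Q$ acts on $\PP^1$ by M\"obius transformations. By \eqref{eApparent} the monodromy around $x=0$ is trivial. So the group is generated by local monodromies $g_1,g_2,g_3$ around $x_1,x_2,\infty$ with $g_1g_2g_3=1$.

The equation has at most simple poles at these points, if we use the variable $y/x$ at infinity. The exponent differences $\lambda_k$ are given by the discriminants of the residues:
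\[
 \lambda_k^2=\frac{(P_1^2-4P_0P_2)(x_k)}{Q'(x_k)^2}\quad(k=1,2),\qquad
 \lambda_3^2=\frac{(p_{21}+q_{30})^2-4p_{30}p_{12}}{q_{30}^2}.
\]
If $\lambda_k\notin\ZZ$, then $g_k$ is conjugate to multiplication by $e^{2\pi i\lambda_k}$. For $Q=x-x^3$, $p_{11}=0$ and $p_{02}=1$ we get
\[
 \lambda_{1,2}^2=\tfrac14(1+p_{21})^2-p_{20}\mp p_{30},\qquad \lambda_3^2=(p_{21}-1)^2,
\]
so all triples occur. Hence the conditions
\[
 \lambda_1,\lambda_2,\lambda_3\notin\RR,\qquad \lambda_1\pm\lambda_2\pm\lambda_3\notin\ZZ
\]
define an open dense subset $U\subset R$. On $U$ the polynomials $P$ and $Q$ are coprime.

(1) Any other integral curve would cut out a finite monodromy orbit on a general vertical line. The only finite orbits of $g_k$ are its two fixed points. So $g_1,g_2,g_3$ would have a common fixed point. The product of their multipliers $e^{\pm2\pi i\lambda_k}$ at this point would be $1$, which is excluded on $U$.

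(2) The other zeros of $\omega$ are the point $(0,y_0)$, with eigenvalue ratio $1$, and points on the lines $x=x_k$, with ratios $\pm\lambda_k$. None of them is a center. At the origin, one separatrix is $x=0$. The other is tangent to $y=0$, so it is not algebraic by (1). Now apply Lemma \ref{lFold}.

(3) Suppose that $d\omega=\beta\wedge\omega$ with $\beta$ closed and rational. Let $\{C=0\}\subset\CC^2$ be an irreducible curve along which $\beta$ has a pole of order $n\ge1$, and put $\beta'=C^n\beta$. Along this curve $dC\wedge\beta'$ vanishes because $\beta$ is closed, and $\beta'\wedge\omega$ vanishes because $d\omega$ has no pole. So $dC\wedge\omega$ vanishes on it, and it is a vertical line by (1).

The coefficients of $\beta$ therefore lie in $\CC(x)[y]$. Integrating with respect to $y$ we write $\beta=dg+b(x)\,dx$ with $g\in\CC(x)[y]$. Then
\[
 \delta=Qg_x-Pg_y+bQ .
\]
The left side has degree $1$ in $y$. If $\deg_yg\ge1$, the right side has degree $\deg_yg+1\ge2$ in $y$. Otherwise it does not depend on $y$. Both are impossible.
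\end{proof}

\begin{rem}\label{rReal}
The separatrices of a real center are complex conjugate, so either both or neither of them are algebraic. Thus no linear change of coordinates turns a member of $U$ into a real system with closed orbits around the origin.
\end{rem}

\section{Holonomy and the Dimension of the Center Variety}\label{sHolonomy}

In this section we prove that $R$ is a component of $Z$. Put
\[
 w=1-\kappa y,\qquad f=w+\mu y(1-y)+\nu y,\qquad g=y(y-1)w,
\]
and consider the systems
\begin{equation}\label{eSlice}
\begin{aligned}
 \dot x&=xf+u_1x^2y+u_2y^2+u_3y^3,\\
 \dot y&=g+x^2y+u_4xy^2 .
\end{aligned}
\end{equation}
They form a $7$-dimensional affine subspace $S\subset\sV$ with coordinates $\kappa,\mu,\nu$ and $u=(u_1,\dots,u_4)$. Its origin is
\[
 \omega_0=(y-y^2-x^2y)\,dx+x\,dy\in R .
\]
We will show that $\omega_0$ is an isolated point of $S\cap Z$. We start with the separatrix $y=0$.

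\begin{lem}\label{lOdd}
All points of $S\cap Z$ close to $\omega_0$ satisfy $u=0$.
\end{lem}

\begin{proof}
The line $y=0$ is invariant for all systems \eqref{eSlice}, and $\dot x=x$ on it. Following solutions over the circle $|x|=1$ defines a return map $\Pi$ on the line $x=1$. It is holomorphic in $y$ and in the seven parameters, as long as these are small. On $S\cap Z$ it is the identity.

Let $G=x^{-1}-x/2-\dots$ be the odd primitive of $-x^{-2}e^{x^2/2}$. It is holomorphic on $\CC^*$ and satisfies
\begin{equation}\label{eG}
 G''=(x-2x^{-1})G',\qquad G'''=(x^2-3+6x^{-2})G'.
\end{equation}
The function $H=G+xG'/y$ satisfies $dH=-G'y^{-2}\omega_0$. Its level $H=c$ is the graph
\[
 y=\frac{e^{x^2/2}}{xG(x)-cx}=1+cx+(c^2+1)x^2+\cdots.
\]
For large $|c|$ this function is small on $|x|=1$. It has no zero in the unit disc. By Rouch\'e's theorem it has exactly one pole $a$ there, and $G(a)=c$. The equation $x\,dy/dx=y^2+(x^2-1)y$ gives
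\[
 y=-\frac{a}{x-a}-\frac{a^2}{2}+O(x-a).
\]

For $\kappa=\mu=\nu=0$ we have $dH=G'y^{-2}(\omega-\omega_0)$ along the solutions of $\omega$. So at the level $c$, the part of $H\circ\Pi-H$ that is linear in $u$ equals $2\pi iM_u(c)$, where
\[
 M_u(c)=\frac1{2\pi i}\oint_{|x|=1}G'\Bigl(u_1x^2\frac{dy}{y}+u_2\,dy+u_3\,y\,dy-u_4\,x\,dx\Bigr).
\]
We add the residues at $a$ and at $0$, using the two expansions of $y$ and \eqref{eG}:
\begin{align*}
 M_u(c)={}&G'(a)\Bigl(-u_1a^2+u_2(a^2-2)-u_3\bigl(a^4-\tfrac52a^2+3\bigr)\Bigr)\\
 &-(2u_2+3u_3)\,G(a)^2-2u_2-2u_3+u_4 .
\end{align*}

Suppose that $M_u(c)=0$ for all large $|c|$. Then the right side vanishes for all $a\in\CC^*$. Divide it by $G'(a)$ and let $a\to+\infty$. Since $G(a)/G'(a)\sim1/a$, the function $G^2/G'$ grows faster than any polynomial, while $1/G'$ tends to $0$. So first $2u_2+3u_3=0$, then the polynomial in $a$ vanishes, and finally $u=0$.

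We can therefore choose four large levels $c_k$ such that $u\mapsto(M_u(c_k))_k$ is invertible. By the implicit function theorem, for fixed small $\kappa,\mu,\nu$ there is at most one small $u$ for which $\Pi$ fixes the four corresponding points. The reflection $x\mapsto-x$ transforms \eqref{eSlice} into the system with parameters $(\kappa,\mu,\nu,-u)$, and it preserves centers. Hence $u=-u$ on $S\cap Z$ near $\omega_0$.
\end{proof}

From now on let $u=0$ and $|\kappa|<1$. Then the line $x=0$ is invariant as well. Let $E(y)=y^{-2}(1+O(y))$ be the solution of $E'/E=2f/g$. It is single valued on $0<|y|<1$. Along the solutions of \eqref{eSlice}, the function $\tau=x^2/E$ satisfies
\[
 \frac{d\tau}{\tau}=2f\Bigl(\frac1{g+yE\tau}-\frac1g\Bigr)dy .
\]
Expanding in $\tau$ we get
\begin{equation}\label{eTau}
 d\tau=\sum_{j\ge1}\tau^{j+1}\theta_j,\qquad
 \theta_j=\frac{2f}{g}\Bigl(\frac{E}{(1-y)w}\Bigr)^jdy .
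\end{equation}
All residues below are taken at $y=0$. We define three holomorphic functions of $(\kappa,\mu,\nu)$ by
\[
 \rho_1=\Res\theta_1,\qquad \rho_2=\Res\theta_2,\qquad \rho_3=\Res(\theta_3+\Theta\theta_2),
\]
where $\Theta$ is the Laurent series without constant term that satisfies $d\Theta=\theta_1-\rho_1\,dy/y$.

\begin{lem}\label{lResidues}
If the system has a center, then $\rho_1=\rho_2=\rho_3=0$.
\end{lem}

\begin{proof}
The holonomy of $x=0$ along $|y|=1/2$ is trivial. So the solution $\tau=s+\tau_2s^2+\tau_3s^3+\dots$ of \eqref{eTau} with small initial value $s$ at $y=1/2$ is single valued along this circle, and so are the functions $\tau_j(y)$. Comparing powers of $s$ gives
\[
 d\tau_2=\theta_1,\qquad d(\tau_3-\tau_2^2)=\theta_2,\qquad
 d(\tau_4-2\tau_2\tau_3+\tau_2^3)=\theta_3+\tau_2\theta_2 .
\]
The first two equations give $\rho_1=\rho_2=0$. Then $\tau_2-\Theta$ is constant, and the third gives $\rho_3=0$.
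\end{proof}

\begin{lem}\label{lExpansion}
Give $\kappa,\mu,\nu$ the weights $1,2,3$, and write $O_k$ for terms of weight at least $k$. Then, for some constant $\gamma$,
\begin{align*}
 \rho_1&=2(\mu-\kappa^2)+O_3,\\
 \rho_2&=8\kappa^3-6\kappa\mu+\gamma\nu+O_4,\\
 \rho_3&=\tfrac{2}{15}\nu+O_4 .
\end{align*}
\end{lem}

\begin{proof}
First let $\nu=0$. With $B=\exp\bigl(-2\mu\int_0^y dy/w\bigr)$ we have $E=y^{-2}(1-y)^2B$ and
\[
 \theta_j=-2\bigl(w+\mu y(1-y)\bigr)(1-y)^{j-1}B^jw^{-j-1}y^{-2j-1}\,dy .
\]
Give $y$ and $dy$ the weight $-1$. Taking residues and integrating term by term both preserve weights. Now $w$ has weight $0$ and $B=1+O_1$. So the lowest weight part of $\theta_j$ is
\[
 2(-1)^j\,(w-\mu y^2)\,w^{-j-1}y^{-j-2}\,dy,
\]
of weight $j+1$. Its residue is $-2(\kappa^2-\mu)$ for $j=1$, and $2(4\kappa^3-3\kappa\mu)$ for $j=2$. Moreover $\theta_3=O_4$ and $\Theta\theta_2=O_5$.

The only monomial of weight at most $3$ that involves $\nu$ is $\nu$ itself. It remains to find its coefficient in $\rho_3$. For $\kappa=\mu=0$ we have $E=y^{-2}(1-y)^{2+2\nu}$ and
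\[
 \theta_j=-2(1+\nu y)(1-y)^{j-1+2j\nu}\,y^{-2j-1}\,dy .
\]
Denote the derivative with respect to $\nu$ by a dot. At $\nu=0$ we find
\begin{gather*}
 \Theta=y^{-2},\qquad \theta_2=d\bigl(\tfrac12y^{-4}-\tfrac23y^{-3}\bigr),\\
 \dot\theta_j=-2(1-y)^{j-1}\bigl(y+2j\log(1-y)\bigr)y^{-2j-1}\,dy .
\end{gather*}
Hence
\begin{align*}
 \Res\dot\theta_3&=12\bigl(\tfrac16-\tfrac25+\tfrac14\bigr)=\tfrac15,\\
 \Res\Theta\dot\theta_2&=8\bigl(\tfrac16-\tfrac15\bigr)=-\tfrac4{15},\\
 \Res\dot\Theta\theta_2&=-\Res\bigl(\tfrac12y^{-4}-\tfrac23y^{-3}\bigr)\dot\theta_1
   =4\bigl(\tfrac2{15}-\tfrac1{12}\bigr)=\tfrac15 .
\end{align*}
The sum is $2/15$.
\end{proof}

\begin{prop}\label{pComponent}
$R$ is an irreducible component of $Z$.
\end{prop}

\begin{proof}
Consider a point of $S\cap Z$ close to $\omega_0$. By Lemmas \ref{lOdd} and \ref{lResidues} it satisfies $u=0$ and $\rho_1=\rho_2=\rho_3=0$. Put $r=\max(|\kappa|,|\mu|^{1/2},|\nu|^{1/3})$. By Lemma \ref{lExpansion}, the equations $\rho_1=\rho_3=0$ give
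\[
 \mu=\kappa^2+O(r^3),\qquad \nu=O(r^4).
\]
Then $\rho_2=0$ gives $2\kappa^3=O(r^4)$. So $r=O(r^{4/3})$, which forces $r=0$ if $r$ is small.

Thus $\omega_0$ is isolated in $S\cap Z$. Since $S$ has codimension $7$ in $\sV$, every component of $Z$ through $\omega_0$ has dimension at most $7$. But $R\subset Z$ is closed, irreducible of dimension $7$, and contains $\omega_0$.
\end{proof}

\section{Unfoldings and Tangent Vectors}\label{sUnfold}

Since $I_\infty$ is not radical, we have to allow nilpotent coefficients. In this section $A$ is a commutative $\CC$-algebra and $\omega$ is a point of $\sV$ with coordinates in $A$. A tangent vector to $\sV$ is a $1$-form $\zeta$ whose coefficients have only terms of degree $2$ and $3$. We write $\partial_\zeta$ for the derivative at $\omega$ in the direction $\zeta$.

\begin{defn}
An {\sl unfolding} of $\omega$ is a pair $(h,\eta)$, consisting of a polynomial of degree at most $4$ and a $1$-form of degree at most $3$ over $A$, such that
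\begin{equation}\label{eUnfold}
 h\delta=[\omega,\eta-dh],\qquad\text{or equivalently}\qquad [\omega,\eta]=h\delta-Xh .
\end{equation}
It is {\sl normalized} if $\eta=\sigma x\,dy+\zeta$, where $\sigma\in A$ and $\zeta$ is a tangent vector to $\sV$.
\end{defn}

Equation \eqref{eUnfold} is the Frobenius condition at $t=0$ for the form $\omega+t\eta+h\,dt$. It is linear in $(h,\eta)$.

\begin{lem}\label{lNormalize}
For every vector field $W$ of degree at most $1$, the pair $(i_W\omega,L_W\omega)$ is an unfolding. Every unfolding $(h,\eta)$ can be normalized by adding such a pair. This does not change $h(0)$.
\end{lem}

\begin{proof}
Contracting $\omega\wedge d\omega=0$ with $W$ gives
\[
 (i_W\omega)\,d\omega=\omega\wedge i_Wd\omega=\omega\wedge(L_W\omega-d\,i_W\omega).
\]
This is the first claim. Next, $L_Wd(xy)=d(W(xy))$, and $W(xy)$ can be any polynomial of degree at most $2$ without constant term. So a constant $W$ removes the constant term of $\eta$. The linear part of the result is $\sigma x\,dy$ plus an exact form, which we remove with a linear $W$. Finally, $i_W\omega$ vanishes at the origin.
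\end{proof}

\begin{lem}\label{lTangent}
Suppose that $s_j(\omega)=0$ in $A$ for all $j$, and let $(h,\eta)$ be a normalized unfolding with $\eta=\sigma x\,dy+\zeta$. Then $\sigma=0$ and $\partial_\zeta s_j=0$ for all $j$.
\end{lem}

\begin{proof}
We have $QF_x=PF_y$. Since $Q,P$ are formal coordinates on $A[[x,y]]$, it follows that $dF=m\omega$ for a power series $m$. Then $ddF=0$ gives $Xm=-m\delta$, and therefore
\[
 [dF,\eta]=m(h\delta-Xh)=-X(mh).
\]
Applying $\partial_\zeta$ to \eqref{eFocal} gives $X(\partial_\zeta F)+[dF,\zeta]=\sum(\partial_\zeta s_j)(xy)^{j+1}$. So $G=\partial_\zeta F-mh$ satisfies
\[
 XG=\sigma xF_x+\sum_{j\ge1}(\partial_\zeta s_j)(xy)^{j+1}.
\]
If the claim fails, the lowest order part of the right side is $c(xy)^k$ with $c\ne0$.

On the other hand, subtracting a power series in $F$ from $G$ does not change $XG$. So we may assume that $G$ contains no power of $xy$. Since the linear part of $X$ multiplies $x^iy^j$ by $i-j$, either $XG=0$, or the lowest order part of $XG$ contains no power of $xy$. This is a contradiction.
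\end{proof}

\begin{prop}\label{pNonreduced}
At a general point of $R$, the Zariski tangent space of the scheme defined by $I_\infty$ has dimension at least $8$.
\end{prop}

\begin{proof}
Let $A=\CC$ and let $\omega\in R$ be general. Then $P_2=p_{12}(x-b)$ with $p_{12}\ne0$ and $Q(b)\neq0$. Write
\[
 \omega=\omega_1+(x-b)\,\omega_2,\qquad \omega_1=P(b,y)\,dx+Q(b)\,dy,
\]
so that $\deg\omega_1\le1$ and $\deg\omega_2\le2$. Likewise
\[
 \delta=Q'-P_1-2P_2y=c+(x-b)\,l,
\]
where $c$ is a constant, and $l$ has degree $1$ and $y$-coefficient $-2p_{12}$.

The polynomial $h_0=[\omega,\omega_2]=[\omega_1,\omega_2]$ has degree at most $3$. It satisfies $(x-b)h_0=-[\omega,\omega_1]$, and hence $h_0\delta=[\omega,c\,\omega_2-l\omega_1]$. So
\[
 h=yh_0,\qquad \eta=dh+y(c\,\omega_2-l\omega_1)
\]
is an unfolding. By Lemmas \ref{lNormalize} and \ref{lTangent}, the form $\zeta=\eta+L_W\omega$ is a Zariski tangent vector for a suitable $W=W^1\partial_x+W^2\partial_y$ of degree at most $1$.

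We compute the coefficient of $y^2dy$ in $\zeta$, as a polynomial in $x$. The coefficient of $y^2$ in $h_0$ is $-p_{12}Q(b)$. So $\eta$ contributes
\[
 -3p_{12}Q(b)+2p_{12}Q(b)=-p_{12}Q(b).
\]
The coefficient of $dy$ in $L_W\omega$ is $W^1Q'+W^1_yP+W^2_yQ$, which contributes $W^1_yP_2$. The sum does not vanish at $x=b$. Since $Q$ is independent of $y$ on all of $R$, the vector $\zeta$ is not tangent to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tSeven}]
Exchanging $x$ and $y$ changes each $s_j$ only by a sign, so it is enough to consider $R$. We have $R\ne R'$, since $q_{02}$ vanishes on $R$ but not on $R'$. Part (1) is then Proposition \ref{pComponent}, and part (3) follows from Proposition \ref{pNonreduced}.

The first claim of (2) is Proposition \ref{pNeither}. If $R$ lies in the closure of an irreducible algebraic family of centers, then it equals this closure by (1). Every non-empty Zariski open subset of that family then meets $U$. This excludes \Zol's families, whose general members are Darboux integrable or rationally reversible.
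\end{proof}

\begin{rem}
The heuristic of \cite{survey} estimates the number of components of codimension $c$ from the number of points whose tangent space has codimension $c$. On $R$ and $R'$ the tangent spaces have codimension at most $6$. So these components do not enter the count in codimension $7$, and Theorem \ref{tSeven} is consistent with the experimental data.
\end{rem}

\section{Unfoldings and Darboux Integrability}\label{sDarboux}

We now prove Theorem \ref{tEleven}. The torus $(\CC^*)^2$ acts on $Z$ by rescaling the coordinates. We construct one more direction in which every center can be moved. If this direction is tangent to the torus orbit, the center turns out to be Darboux integrable, and it can be moved for that reason.

\begin{prop}\label{pField}
There is a polynomial vector field $D$ on $\sV$ with the following properties:
\begin{enumerate}
\item trajectories of $D$ that start in $Z$ stay in $Z$,
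\item every $\omega\in Z$ has an unfolding $(h,D(\omega))$ with $h(0)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega$ be the universal form over $A=\CC[\sV]$. Since $\omega$ and $\delta$ vanish at the origin, we can write
\[
 \omega=x\alpha+y\beta,\qquad \delta=xa+yb .
\]
Here $\alpha=dy+\dots$ and $\beta=dx+\dots$ have degree at most $2$, and $a,b$ have degree at most $1$. The polynomial $h=[\beta,\alpha]$ has degree at most $4$, and $h(0)=1$. From $[\omega,\alpha]=yh$ and $[\omega,\beta]=-xh$ we get $h\delta=[\omega,b\alpha-a\beta]$. So
\[
 (h,\ dh+b\alpha-a\beta)
\]
is an unfolding. Normalize it by Lemma \ref{lNormalize}, and let $\sigma x\,dy+\zeta$ be the resulting $1$-form. We define $D(\omega)=\zeta$.

Lemma \ref{lTangent}, applied over $A/I_\infty$, shows that $\sigma\in I_\infty$ and $Ds_j\in I_\infty$ for all $j$. The first fact gives (2). The second gives $D^ks_j\in I_\infty$ for all $j$ and $k$, and (1) follows from Taylor's formula.
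\end{proof}

\begin{rem}
In degree $d$ the form $dh+b\alpha-a\beta$ has degree $2d-3$ in general. So this construction needs $d\le3$.
\end{rem}

\begin{prop}\label{pClosed}
Let $\omega\in Z$. Suppose that $\omega/V$ is closed for a polynomial $V$ of degree at most $4$ with $V(0)\neq0$. Then $Z$ has dimension at least $4$ at $\omega$.
\end{prop}

\begin{proof}
Let $\sC$ be the variety of pairs $(\omega',a)$, where $\omega'$ is a form of degree at most $3$ which near $a\in\CC^2$ is a unit times the differential of a function with a non-degenerate critical point at $a$. The linear part of $\omega'$ at $a$ is the differential of a non-degenerate quadratic form $q$. The affine group acts transitively on the $5$-dimensional space of pairs $(a,q)$, and the fiber of $\sC$ over $(0,xy)$ is $Z$. So we must show that $\sC$ has dimension at least $9$ at $(\omega,0)$.

On $\PP^2$ the form $\omega$ has a pole of order at most $5$ along the line at infinity $z=0$. So the polar divisor of $\omega/V$ is bounded by the divisor of the quintic
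\[
 z^5V(x/z,y/z)=\prod_{i=0}^rf_i^{n_i},\qquad f_0=z .
\]
Here the $f_i$ are the distinct irreducible factors, and we have rescaled $V$ if necessary. Put $d_i=\deg f_i$. A closed rational $1$-form with such poles can be written as
\[
 \sum_{i=0}^r\lambda_i\frac{df_i}{f_i}+d\Bigl(\frac gG\Bigr),\qquad G=\prod_{i=0}^rf_i^{n_i-1},
\]
with $\lambda_i\in\CC$ and $g$ homogeneous of the same degree as $G$, see \cite{CM}. This degree is $d_{r+1}:=4-d_1-\dots-d_r$.

Now set $z=1$, and put $f_{r+1}=G+\varepsilon g$ for $\varepsilon\neq0$. The forms
\[
 \omega_\varepsilon=f_1\cdots f_{r+1}\Bigl(\sum_{i=1}^r\lambda_i\frac{df_i}{f_i}+\frac1\varepsilon\,d\log\frac{f_{r+1}}G\Bigr)
\]
converge to $\omega$ as $\varepsilon\to0$. They belong to the irreducible family of all forms
\begin{equation}\label{eLog}
 C_1\cdots C_{r+1}\sum_{i=1}^{r+1}\alpha_i\frac{dC_i}{C_i},\qquad \deg C_i\le d_i,\quad\alpha_i\in\CC,
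\end{equation}
whose members have degree at most $3$. This family contains $dC$ for every product $C$ of four affine linear polynomials. Such products depend on $9$ parameters. A general one is determined by $dC$ up to finitely many choices, because a polynomial has only finitely many critical values. So the family \eqref{eLog} has dimension at least $9$.

For small $\varepsilon$ the form $\omega_\varepsilon$ has a non-degenerate zero close to the origin. Since $V(0)\ne0$, the product $f_1\cdots f_{r+1}$ does not vanish there. Both properties persist when we vary the data $(C_i,\alpha_i)$ slightly. The zero is then a center, because \eqref{eLog} is a unit times a closed form near it. So $\sC$ has dimension at least $9$ at points arbitrarily close to $(\omega,0)$, and hence at $(\omega,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tEleven}]
A diagonal matrix $t=(t_1,t_2)$ acts on $\sV$ by $\omega\mapsto(t_1t_2)^{-1}t^*\omega$. The coordinate $p_{ij}$ has weight $(i,j-1)$, and $q_{ij}$ has weight $(i-1,j)$. By the uniqueness of $F$, the focal value $s_j$ is homogeneous of weight $(j,j)$.

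Suppose that $Z$ has a component $Y$ of dimension at most $2$. Let $\omega$ be a smooth point of the variety $Y$ that lies on no other component. By Proposition \ref{pField}, the vector $D(\omega)$ is tangent to $Y$. So are the two generators of the torus action. Hence there is a relation
\[
 c_0D(\omega)+L_W\omega=(c_1+c_2)\,\omega,\qquad W=c_1x\partial_x+c_2y\partial_y,
\]
with $(c_0,c_1,c_2)\neq0$.

Assume first that $c_0\ne0$. With $h$ from Proposition \ref{pField} put $V=c_0h+i_W\omega$. Then $V(0)\ne0$, and $(V,(c_1+c_2)\omega)$ is an unfolding. Equation \eqref{eUnfold} becomes $XV=V\delta$, which says that $\omega/V$ is closed. Proposition \ref{pClosed} gives $\dim Y\ge4$, a contradiction.

Assume now that $c_0=0$. Then the weights $(k,l)$ of all non-zero coordinates of $\omega$ satisfy $c_1k+c_2l=0$. Since $k+l>0$ for every coordinate, they are positive multiples of one vector. If $k>l$, then $\omega$ lies in the $6$-dimensional coordinate subspace with coordinates
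\[
 p_{20},\ p_{11},\ p_{30},\ p_{21},\ q_{20},\ q_{30}.
\]
No monomial in these has weight $(j,j)$ with $j\ge1$. So the whole subspace lies in $Z$, and $\dim Y\ge6$. The case $k<l$ is symmetric. In the remaining case only $p_{12}$ and $q_{21}$ can be non-zero. Then $s_1=q_{21}-p_{12}=0$, so $\omega$ is closed, and Proposition \ref{pClosed} applies with $V=1$. Each case contradicts $\dim Y\le2$.

So every component of $Z\subset\CC^{14}$ has dimension at least $3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vB24} H.-C. von Bothmer, \emph{New solutions to the Poincar\'e center problem in degree 3}, arXiv:2409.01751.

\bibitem{vB25} H.-C. von Bothmer, \emph{Darboux integrability via singularities of invariant curves at infinity}, arXiv:2510.05859.

\bibitem{focal} H.-C. Graf v. Bothmer and J. Kr\"oker, \emph{Focal values of plane cubic centers}, Qual. Theory Dyn. Syst. \textbf{9} (2010), 319--324.

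\bibitem{survey} H.-C. Graf v. Bothmer and J. Kr\"oker, \emph{A survey of the Poincar\'e center problem in degree 3 using finite field heuristics}, arXiv:1012.3402.

\bibitem{CM} D. Cerveau and J.-F. Mattei, \emph{Formes int\'egrables holomorphes singuli\`eres}, Ast\'erisque \textbf{97} (1982).

\bibitem{Christopher} C. Christopher, \emph{Estimating limit cycle bifurcations from centers}, in: Differential Equations with Symbolic Computation, Birkh\"auser, 2005, 23--35.

\bibitem{CR} C. Christopher and C. Rousseau, \emph{Normalizable, integrable and linearizable saddle points in the Lotka--Volterra system}, Qual. Theory Dyn. Syst. \textbf{5} (2004), 11--61.

\bibitem{CS} C. Christopher and D. Schlomiuk, \emph{On general algebraic mechanisms for producing centers in polynomial differential systems}, J. Fixed Point Theory Appl. \textbf{3} (2008), 331--351.

\bibitem{CLP} R. C. da Costa, R. Lizarbe and J. V. Pereira, \emph{Codimension one foliations of degree three on projective spaces}, Bull. Sci. Math. \textbf{174} (2022), 103092.

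\bibitem{Dulac} H. Dulac, \emph{D\'etermination et int\'egration d'une certaine classe d'\'equations diff\'erentielles ayant pour point singulier un centre}, Bull. Sci. Math. (2) \textbf{32} (1908), 230--252.

\bibitem{GL} J. Gin\'e and J. Llibre, \emph{On the mechanisms for producing linear type centers in polynomial differential systems}, Mosc. Math. J. \textbf{18} (2018), 409--420.

\bibitem{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 469--523.

\bibitem{Movasati} H. Movasati, \emph{Center conditions: rigidity of logarithmic differential equations}, J. Differential Equations \textbf{197} (2004), 197--217.

\bibitem{Poincare} H. Poincar\'e, \emph{Sur les courbes d\'efinies par les \'equations diff\'erentielles (troisi\`eme partie)}, J. Math. Pures Appl. (4) \textbf{1} (1885), 167--244.

\bibitem{Singer} M. F. Singer, \emph{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. \textbf{333} (1992), 673--688.

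\bibitem{Suwa} T. Suwa, \emph{Unfoldings of complex analytic foliations with singularities}, Japan. J. Math. (N.S.) \textbf{9} (1983), 181--206.

\bibitem{Zol94} H. \Zol, \emph{The classification of reversible cubic systems with center}, Topol. Methods Nonlinear Anal. \textbf{4} (1994), 79--136.

\bibitem{Zol96} H. \Zol, \emph{Remarks on ``The classification of reversible cubic systems with center''}, Topol. Methods Nonlinear Anal. \textbf{8} (1996), 335--342.

\end{thebibliography}

\end{document}
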